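\documentclass[a4paper,12pt]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fr}{\mathfrak{r}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\no}{\varnothing}
\newcommand{\w}[3]{\mbox{$\boldsymbol{#1}\,(#2)\colon #3$}}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title{\Large\bf The $\Z_3$-orbifolds of the holomorphic\\
vertex operator algebras of central charge $24$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which of the $71$ holomorphic vertex operator algebras of
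central charge $24$ are $\Z_3$-orbifolds of one another. Besides the known
pairs that contain a lattice vertex operator algebra, there are exactly
$147$ pairs of distinct algebras. For every odd prime $p$, we also determine
the pairs that are related by a $\Z_p$-orbifold construction and lie in
different genera in the sense of H\"ohn.
\end{abstract}

\section{Introduction.}

Schellekens \cite{Sc} found $71$ possibilities for the weight one Lie algebra
$V_1$ of a holomorphic vertex operator algebra (VOA) $V$ of central charge
$24$. Miyamoto \cite{Mi} established the $\Z_3$-orbifold construction for
lattice VOAs. Sagaki and Shimakura \cite{SS} applied it to the Niemeier
lattices with root systems $A_2^{12}$, $D_4^6$ and $A_5^4D_4$, and realized
$A_{2,3}^6$, $E_{6,3}G_{2,1}^3$ and $A_{5,3}D_{4,3}A_{1,1}^3$; see also
\cite{ISS}. Today the construction is available for all cyclic groups and all
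holomorphic VOAs \cite{EMS1}, the $71$ Lie algebras are all realized, and $V$
is determined by $V_1$ if $V_1\ne0$ (see \cite{HM1}). The theorems of \cite{SS}
thus give five solutions to the following problem.
\begin{quote}
Given a prime $p$, find all pairs of holomorphic VOAs of central charge $24$
that are $\Z_p$-orbifolds of each other.
\end{quote}

Let $\Gamma_p$ be the graph whose vertices are the $70$ VOAs with $V_1\ne0$
and the Moonshine VOA $V^\natural$, two distinct vertices being adjacent if
they form such a pair. The graph $\Gamma_2$ was studied by Montague \cite{Mo}
and determined by H\"ohn and M\"oller \cite{HM2}. For odd $p$, three families
of edges at the $24$ lattice VOAs are known:
\begin{itemize}
\item[(i)] Kneser $p$-neighbours of Niemeier lattices, determined by
Chenevier and Lannes \cite{CL};
\item[(ii)] the orbifolds by short automorphisms of order $p$, listed by
H\"ohn and M\"oller \cite{HM1}, which include the edges found in \cite{SS};
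\item[(iii)] for $p=3,5,7,13$, the edge from the Leech lattice VOA $V_\Lambda$
to $V^\natural$ \cite{CLS,ALY}.
\end{itemize}
M\"oller and Rayhaun \cite[Example 8.17]{MR} observed that $\Gamma_p$ is always
disconnected. As far as we know, the edges among the non-lattice VOAs have not
been determined for any odd $p$. In this paper we determine all of $\Gamma_3$.

H\"ohn \cite{Ho} divided the $71$ VOAs into twelve genera. The lattice VOAs
form genus $\mathrm A$, and $V^\natural$ forms a genus by itself. The other
$46$ VOAs are listed in Table~\ref{tab:list}. There $X_{l,k}$ is the simple Lie
algebra $X_l$ at level $k$, the lattice $L$ is defined in
\S\ref{subsec:lattice}, and the number in parentheses is
$h(V):=\frac1{24}\dim V_1-1$.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|p{113mm}}
Genus & Rank & $\det L$ & VOAs\\ \hline\hline
B & 16 & $2^{10}$ & \raggedright
$b_1=E_{8,2}B_{8,1}$ (15), $b_2=C_{10,1}B_{6,1}$ (11),
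$b_3=C_{8,1}F_{4,1}^2$ (9), $b_4=E_{7,2}B_{5,1}F_{4,1}$ (9),
$b_5=D_{9,2}A_{7,1}$ (8), $b_6=D_{8,2}B_{4,1}^2$ (7),
$b_7=C_{6,1}^2B_{4,1}$ (7), $b_8=E_{6,2}C_{5,1}A_{5,1}$ (6),
$b_9=A_{9,2}A_{4,1}B_{3,1}$ (5), $b_{10}=D_{6,2}C_{4,1}B_{3,1}^2$ (5),
$b_{11}=C_{4,1}^4$ (5), $b_{12}=A_{7,2}C_{3,1}^2A_{3,1}$ (4),
$b_{13}=D_{5,2}^2A_{3,1}^2$ (4), $b_{14}=A_{5,2}^2C_{2,1}A_{2,1}^2$ (3),
$b_{15}=D_{4,2}^2C_{2,1}^4$ (3), $b_{16}=A_{3,2}^4A_{1,1}^4$ (2),
$b_{17}=A_{1,2}^{16}$ (1)\tabularnewline \hline
C & 12 & $3^8$ & \raggedright
$c_1=E_{7,3}A_{5,1}$ (6), $c_2=D_{7,3}A_{3,1}G_{2,1}$ (4),
$c_3=E_{6,3}G_{2,1}^3$ (4), $c_4=A_{8,3}A_{2,1}^2$ (3),
$c_5=A_{5,3}D_{4,3}A_{1,1}^3$ (2), $c_6=A_{2,3}^6$ (1)\tabularnewline \hline
D & 12 & $2^{14}$ & \raggedright
$d_1=B_{12,2}$ (23/2), $d_2=B_{6,2}^2$ (11/2), $d_3=A_{8,2}F_{4,2}$ (9/2),
$d_4=B_{4,2}^3$ (7/2), $d_5=B_{3,2}^4$ (5/2), $d_6=C_{4,2}A_{4,2}^2$ (5/2),
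$d_7=B_{2,2}^6$ (3/2), $d_8=D_{4,4}A_{2,2}^4$ (3/2),
$d_9=A_{1,4}^{12}$ (1/2)\tabularnewline \hline
E & 10 & $2^{14}$ & \raggedright
$e_1=C_{7,2}A_{3,1}$ (4), $e_2=E_{6,4}C_{2,1}A_{2,1}$ (3),
$e_3=D_{5,4}C_{3,2}A_{1,1}^2$ (2), $e_4=A_{7,4}A_{1,1}^3$ (2),
$e_5=A_{3,4}^3A_{1,2}$ (1)\tabularnewline \hline
F & 8 & $5^6$ & $f_1=D_{6,5}A_{1,1}^2$ (2), $f_2=A_{4,5}^2$ (1)\\ \hline
G & 8 & $2^63^6$ & $g_1=C_{5,3}G_{2,2}A_{1,1}$ (2),
$g_2=A_{5,6}C_{2,3}A_{1,2}$ (1)\\ \hline
H & 6 & $7^5$ & $A_{6,7}$ (1)\\ \hline
I & 6 & $2^{15}$ & $D_{5,8}A_{1,2}$ (1)\\ \hline
J & 6 & $2^83^5$ & $j_1=F_{4,6}A_{2,2}$ (3/2), $j_2=D_{4,12}A_{2,6}$ (1/2)\\ \hline
K & 4 & $2^65^4$ & $C_{4,10}$ (1/2)
\end{tabular}
\caption{The non-lattice VOAs with $V_1\neq0$.}\label{tab:list}
\end{table}

Below, ``$u\colon v,w,\dots$'' stands for the pairs $\{u,v\},\{u,w\},\dots$.

\begin{mthm}\label{thm:main}
The edges of $\Gamma_3$ are those in {\rm(i)--(iii)} and the following $147$.

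{\rm(1)} The ten pairs
\[
g_1\colon b_{11},b_{15},b_{16};\qquad g_2\colon b_{15},b_{16},b_{17};\qquad
j_1\colon d_5,d_8;\qquad j_2\colon d_8,d_9.
\]

{\rm(2)} All $200$ pairs in Table~\ref{tab:list} that lie in a common genus,
except for these $63$:
\[
\begin{array}{lll}
b_1\colon b_3,b_7,b_{10},\dots,b_{17}; & b_2\colon b_{11},b_{13},\dots,b_{17}; &
b_3\colon b_5,b_{13},b_{15},b_{16},b_{17};\\
b_4\colon b_{11},b_{15},b_{16},b_{17}; & b_5\colon b_7,b_{11},b_{15},b_{16},b_{17}; &
b_6\colon b_{11},b_{16},b_{17};\\
b_7\colon b_{16},b_{17}; & b_{11}\colon b_9,b_{13}; & b_{17}\colon b_8,\dots,b_{13};\\
c_1\colon c_5; & c_6\colon c_1,c_2,c_4; & d_1\colon d_4,\dots,d_9;\\
d_2\colon d_7,d_8,d_9; & d_3\colon d_7,d_9; & d_9\colon d_4,d_5,d_6;\\
e_1\colon e_5; & j_1\colon j_2.
\end{array}
\]
\end{mthm}

\begin{mcor}\label{cor:main}
{\rm(1)} The connected components of $\Gamma_3$ are
$\mathrm A\cup\mathrm C\cup\{V^\natural\}$, $\mathrm B\cup\mathrm G$,
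$\mathrm D\cup\mathrm J$, $\mathrm E$, $\mathrm F$, $\mathrm H$, $\mathrm I$,
$\mathrm K$, of sizes $31,19,11,5,2,1,1,1$.

{\rm(2)} Two distinct VOAs of the same genus in Table~\ref{tab:list} are
$\Z_3$-orbifolds of each other if and only if their weight one Lie algebras
have inner automorphisms of order dividing $3$ whose fixed subalgebras are
isomorphic, levels included. The only exceptions are $\{c_1,c_5\}$,
$\{c_4,c_6\}$ and $\{j_1,j_2\}$.
\end{mcor}

One half of the argument works for every odd prime.

\begin{mthm}\label{thm:genus}
Let $p$ be an odd prime. The edges of $\Gamma_p$ that join different genera
are exactly those in {\rm(ii)} and {\rm(iii)}, the ten pairs of
Theorem~\ref{thm:main}\,{\rm(1)} if $p=3$, and the two pairs
$C_{4,10}\colon d_7,d_9$ if $p=5$. Every edge inside a genus is given by an
inner automorphism.
\end{mthm}

The idea of identifying an orbifold from the fixed Lie algebra and a dimension
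formula is due to Montague \cite{Mo}. Our division into cases, according to
whether the two automorphisms involved are inner, parallels the glueing types
used for $p=2$ in \cite{HM2}. Theorem~\ref{thm:genus} is treated in
\S\ref{sec:outer}. The $63$ pairs are excluded in \S\ref{sec:three}, and the
$137$ edges of Theorem~\ref{thm:main}\,(2) are constructed in
\S\ref{sec:con1} and \S\ref{sec:con2}. All new computations are done by hand.

\begin{rem*}
We do not count loops or multiple edges. For $p\ge5$, we do not determine the
edges inside the non-lattice genera.
\end{rem*}

\section{Review.}

From now on, $V$ is a strongly regular holomorphic VOA of central charge $24$,
and $p$ is an odd prime.

\subsection{Cyclic orbifolds.}

Let $\sigma$ be an automorphism of $V$ of order $p$, and let $V(\sigma^i)$ be
the irreducible $\sigma^i$-twisted module. Call $\sigma$ \emph{admissible} if
the conformal weights of $V(\sigma^i)$, $0<i<p$, lie in $\frac1p\Z_{>0}$. Then
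\[
\tV:=V^\sigma\oplus\bigoplus_{0<i<p}V(\sigma^i)_\Z
\]
is again a strongly regular holomorphic VOA, the $\Z_p$-orbifold of $V$. This
grading defines an admissible automorphism $\ts$ of $\tV$ whose orbifold is $V$
\cite{EMS1,Moe}. We put
\[
\Fr:=V_1^\sigma=\tV_1^{\ts}.
\]
For $p=3$, the dimension formula \cite{Moe,EMS2} reads
\[
\dim V_1+\dim\tV_1=24+4\dim\Fr-72\dim V(\sigma)_{1/3}-24\dim V(\sigma)_{2/3};
\]
here we used that $V(\sigma^2)$ is dual to $V(\sigma)$. Hence
\begin{equation}\label{eq:dim}
h(\tV)\le t-\dim V(\sigma)_{2/3},\qquad\text{where}\quad
t:=\tfrac16\dim\Fr-1-h(V).
\end{equation}

\subsection{The lattice of a holomorphic VOA.}\label{subsec:lattice}

Assume that $V_1\ne0$. Then $V_1$ is semisimple unless $V=V_\Lambda$. Let $\Fh$
be a Cartan subalgebra of $V_1$, identified with its dual by the invariant form
$\pair{\cdot}{\cdot}$ of $V$, and put $q(x):=\pair xx/2$. The \emph{level} of a
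root $\alpha$ is $1/q(\alpha)$. So the long roots of $X_{l,k}$ have level $k$,
and the short roots have level $2k$ or $3k$. We use the following facts.

\medskip
(F1) (\cite{Ho,La}; see also \cite[\S1]{BLS} and \cite{HM1}.) Let $W$ be the
commutant of $\Fh$ in $V$. There is an even lattice $L\subset\Fh$ of full rank
such that
\[
V=\bigoplus_{\lambda\in L^*}M(1,\lambda)\otimes W(\lambda).
\]
Here $M(1,\lambda)$ is the Heisenberg module of weight $\lambda$, and
$W(\lambda)$ is an irreducible $W$-module. It equals $W$ if $\lambda\in L$, and
has positive conformal weight otherwise. Two VOAs are in the same genus if and
only if their commutants $W$ are isomorphic. For genus $\mathrm A$ we have
$\det L=1$; the other values are in Table~\ref{tab:list}.

\medskip
(F2) An automorphism of $V$ that fixes $\Fh$ pointwise has the form
$\sigma_x:=\exp(2\pi\sqrt{-1}\,x_0)$ with $x\in\Fh$. This follows from
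\cite[Theorem 1.1]{BLS}, by which the automorphisms acting trivially on $V_1$
lie in the inner automorphism group, and hence in its centre. By (F1),
$\sigma_x=1$ if and only if $x\in L$.

\medskip
Let $V_1$ be semisimple, with simple ideals of levels $k_1,k_2,\dots$. We write
$x=(x_1;x_2;\dots)$ accordingly. Then $\pair xx=\sum k_i(x_i|x_i)$, where
$(\cdot|\cdot)$ gives norm $2$ to the coroot of a long root. The lattice $L$
lies between the coroot lattice $Q^\vee$ and the coweight lattice $P^\vee$. Its
vectors of norm $2$ are the roots of level one. The groups $L/Q^\vee$ are known
\cite{Sc,Ho}; we need only the following part. We write $\omega_i$ for
fundamental coweights, and $\alpha_i$ for a root of the $i$-th ideal $A_{1,1}$.

\begin{lem}\label{lem:glue}
{\rm(1)} For $b_8$ and $e_2$, there is an element of order $3$ in $L/Q^\vee$
supported exactly on the first and last ideals. For $b_{14}$, there is one
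supported exactly on the first $A_5$ and both $A_2$.

{\rm(2)} For $c_4$, the group $L/Q^\vee$ is generated by an element of order $9$
that is nonzero on all three ideals. For $e_4$, it is generated by
$(\omega_1;\alpha_1/2;0;0)$ after renumbering.

{\rm(3)} $L$ contains $(\omega_5;0;\omega_1)$ for $b_9$, $(\omega_7;\omega_2)$
for $e_1$, and the coweights of $E_6$ for $c_3$.

{\rm(4)} $[L:Q^\vee]\le2$ for $c_1,g_1,j_1$ and $C_{4,10}$. For $g_2$ and $j_2$,
the group $L/Q^\vee$ contains the $3$-part of $P^\vee/Q^\vee$.

{\rm(5)} For $d_1,d_2,d_4,d_5,d_7,d_9$, we have
$L=\sqrt2D_{12}\subset\sqrt2\,\Z^{12}=P^\vee$.
\end{lem}

\begin{proof}
From $[L:Q^\vee]^2=\det Q^\vee/\det L$ we get the indices
\[
\begin{array}{cccccccccccccc}
b_8&b_9&b_{14}&c_1&c_3&c_4&e_1&e_2&e_4&g_1&g_2&j_1&j_2&C_{4,10}\\ \hline
6&10&36&2&3&9&2&3&8&2&12&1&12&2
\end{array}
\]
This gives (4) and the claim for $c_3$. For $b_8,e_2$ (resp.\ $b_9,e_1$), the
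stated classes are the only classes of order $3$ (resp.\ $2$) of even norm. For
$b_{14}$, the $3$-part is a two-dimensional ternary code of length $4$. Its
nonzero words have weight $3$ because $L$ is even, and one of them vanishes on
the second $A_5$. For $c_4$ and $e_4$, no nonzero class of even norm vanishes on
the first ideal. So $L/Q^\vee$ has a generator $(\omega_1;\dots)$, and evenness
forces the stated form. In (5), $L$ has index $2$ in $P^\vee$ and contains no
vector of norm $2$.
\end{proof}

\subsection{Inner automorphisms.}

Let $V_1\neq0$, and let $\Ft$ be a Cartan subalgebra of the reductive Lie
algebra $\Fr$. Its centralizer in $V_1$ is a Cartan subalgebra
\cite[Lemma 8.1]{K}, which we take as $\Fh$. In particular, $\Fr\neq0$ if $V_1$
is semisimple. By (F2), $\sigma$ is inner if and only if $\Ft=\Fh$. In that case
$\sigma=\sigma_x$ with $x\in\frac1pL\setminus L$.

\begin{lem}\label{lem:inner}
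Let $x\in\frac1pL\setminus L$. Then $\sigma=\sigma_x$ is admissible if and only
if $q(px)\in p\Z$. If so, the following hold.

{\rm(1)} $\ts$ is not inner if and only if $x\in L^*$ and $q(x)\in\Z$. If $\ts$
is inner, then $V$ and $\tV$ are in the same genus.

{\rm(2)} Let $p=3$ and let $\ts$ be inner. The lattice of $\tV$ contains every
$\lambda\in L$ with $\pair\lambda x\in\Z$ and every $y\in x+L$ with $q(y)\in\Z$.
The level one roots of $\tV_1$ outside $\Fr$ are the vectors $\pm y$ with
$y\in x+L$ and $q(y)=1$. Also,
$\dim V(\sigma)_{2/3}\ge\#\{y\in x+L\mid q(y)=2/3\}$.
\end{lem}

\begin{proof}
By Li's construction \cite{Li}, the twisted modules are
\[
\bigoplus_{\lambda\in L^*}M(1,\lambda+ix)\otimes W(\lambda),\qquad 0<i<p.
\]
The conformal weights in the summand for $\lambda$ are positive by (F1), and
congruent to $i\pair\lambda x+i^2q(x)$ modulo $\Z$. This proves the first claim.
It also shows that the twisted part of $\tV$ has a nonzero vector of
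$\Fh$-weight $0$ exactly when $x\in L^*$ and $q(x)\in\Z$. If it has one, then
$\ts$ is not of the form $\sigma_y$ with $y\in\Fh$. If it has none, then $\Fh$
is a Cartan subalgebra of $\tV_1$, and its commutant in $\tV$ is $W$. This
proves (1). For (2), note that a vector of $\Fh$-weight $y=\lambda+ix$ and
conformal weight $q(y)$ exists exactly when $\lambda\in L$.
\end{proof}

\section{Orbifolds that change the genus.}\label{sec:outer}

\subsection{Non-inner automorphisms.}

Let $V_1$ be semisimple, and let $\sigma$ be a non-inner automorphism of order
$p$. By \cite[Chapter 8]{K}, $\Fr$ is the direct sum of
\begin{itemize}
\item an ideal $X_{l,pk}$ for each $p$-cycle of ideals $X_{l,k}$ of $V_1$;
\item if $p=3$, an ideal $G_{2,k}$ or $A_{2,3k}$ for each ideal $D_{4,k}$ on
which $\sigma$ induces triality;
\item subalgebras of full rank in the remaining ideals.
\end{itemize}
We call the ideals of the first two kinds \emph{new}. There is at least one.
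They contribute $(p-1)l$ and $2$, respectively, to $\rank V_1-\rank\Fr$.

\begin{lem}\label{lem:outer}
{\rm(1)} If $p=3$ and $V$ is in genus $\mathrm A$ or $\mathrm C$, then
$\rank V_1-\rank\Fr\ne2$.

{\rm(2)} If $p\mid\det L$, then $p=3$, $V\in\{c_3,c_5,c_6,j_2\}$, and $\Fr$ has a
root of level divisible by $9$. This level is even if and only if $V=j_2$.

{\rm(3)} Let $p\nmid\det L$. Then no root of $\Fr$ has level divisible by $p^2$,
and the new ideals are the simple ideals with a root of level divisible by $p$.
If all roots of $\Fr$ have level $1$ or $p$, then $V$ is in genus $\mathrm A$.

{\rm(4)} Among the pairs $(V,\sigma)$ as in {\rm(3)}, $V$ is determined by $\Fr$
and its levels.
\end{lem}

\begin{proof}
(1) Suppose that the difference is $2$. Then $\sigma$ permutes three orthogonal
coroots of norm $2k$ cyclically, with $k$ odd. The lattice $L\cap\Ft^\perp$ is
even of rank $2$ with an isometry of order $3$, so it is $\sqrt mA_2$ for an
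integer $m$. Over the $2$-adic integers it is an orthogonal summand of the
unimodular lattice $L$, so $m$ is odd. Hence its nonzero norms have odd $2$-adic
valuation. But the difference of two of the coroots has norm $4k$.

(2) By Table~\ref{tab:list}, $p$ divides $\det L$ if and only if it divides the
level of some root of $V_1$. Among such VOAs, $p$ isomorphic ideals or a
triality occur only for $p=3$ and the four listed. For $c_5$, (1) shows that
$\sigma$ induces triality. So $\Fr$ contains $G_{2,3}$ or $A_{2,9}$ for
$c_3,c_5,c_6$, and $G_{2,12}$ or $A_{2,36}$ for $j_2$.

(3) All roots of $V_1$ have level prime to $p$, which gives the first sentence.
If all roots of $\Fr$ have level $1$ or $p$, then the new ideals come from simply
laced ideals of level one. Outside genus $\mathrm A$, this leaves $p=3$ and
$V=b_{16}$ or $e_4$. But an inner automorphism of order dividing $3$ of $A_{3,2}$
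or $A_{7,4}$ fixes a root vector, and its root has even level.

(4) Suppose that $V$ and $V'$ give the same $\Fr$. A new ideal determines the
ideals from which it comes, except for $A_{2,3k}$ when $p=3$. Assume that such an
ideal comes from a cycle in $V$ and from triality in $V'$. Then either
$V_1=A_{2,1}^{12}$ and $V'$ is in genus $\mathrm A$, or $(V,V')=(d_8,b_{15})$. In
both cases $A_{2,3k}$ is the only type of new ideal available to both VOAs. So
$\rank V_1>\rank V'_1$, which is false.

Therefore the new ideals have the same origins in $V$ and $V'$, and
$\rank V_1=\rank V_1'$. If there is a cycle, then both contain $p$ copies of the
same $X_{l,k}$. By Table~\ref{tab:list} and the list of Niemeier lattices, this
and the rank determine the VOA. Otherwise both contain the same $D_{4,k}$. The
only two distinct such Lie algebras are $D_{4,1}^6$ and $A_{5,1}^4D_{4,1}$, and
the latter is excluded by (1).
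\end{proof}

\begin{prop}\label{prop:both}
Assume that $V_1\ne0$, $\tV_1\ne0$, and that neither $\sigma$ nor $\ts$ is inner.
Then $V\cong\tV$, or $p=3$ and $V,\tV\in\{c_3,c_5,c_6\}$.
\end{prop}

\begin{proof}
If one of them is $V_\Lambda$, then $\Fr$ is abelian. It has no new ideal, so the
other is $V_\Lambda$ as well. Otherwise apply
Lemma~\ref{lem:outer}\,(2)--(4) to both.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:genus}.}

Suppose first that $\tV_1=0$ and $V_1\ne0$. Then $\Fr=0$, so $V=V_\Lambda$ and
$\sigma$ lifts a fixed-point-free isometry. Hence $p-1$ divides $24$, and we get
the edges (iii) by \cite{CLS,ALY}.

Now let $V_1,\tV_1\neq0$. If $\sigma$ and $\ts$ are both inner, the genus is
preserved by Lemma~\ref{lem:inner}. If neither is, Proposition~\ref{prop:both}
applies; in \S\ref{sec:con1} we join any two of $c_3,c_5,c_6$ by an inner
automorphism. It remains to treat the case where $\sigma=\sigma_x$ is inner and
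$\ts$ is not. Then $\rank\tV_1>\rank V_1$, so the genera differ. By
Lemma~\ref{lem:inner}, this case corresponds to the classes $x\in L^*/L$ of order
$p$ with $q(x)\in\Z$. In particular $p\mid\det L$. The roots of $\Fr$ are roots of
$V_1$, so their levels are not divisible by $p^2$. Thus $\tV=V_\Lambda$, or
Lemma~\ref{lem:outer}\,(3) applies to $\tV$.

If $V$ is in genus $\mathrm C$, $\mathrm F$ or $\mathrm H$, then all roots have
level $1$ or $p$, so $\tV=V_N$ for a Niemeier lattice $N$. Following \cite{HM1},
write $\ts=\hat\nu\sigma_u$ up to conjugacy, where $\hat\nu$ is a standard lift of
an isometry $\nu$ of order $p$ preserving the simple roots, and $\nu u=u$. An
admissible automorphism of order $p$ of this form is \emph{short} if and only if
$u\notin(N^\nu)^*$. The $\Ft$-weights of its twisted modules form the cosets
$iu+(N^\nu)^*$, and twisted Heisenberg modes shift conformal weights by $1/p$. So
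it is short if and only if the twisted part of its orbifold has no $\Ft$-weight
$0$, that is, if and only if the inverse automorphism is inner. We obtain
exactly the edges (ii).

The remaining cases are $g_1,g_2,j_1,j_2$ with $p=3$, and $C_{4,10}$ with $p=5$.
By Lemma~\ref{lem:glue}\,(4), the $p$-torsion of $L^*/L$ consists of the classes
of the $x\in\frac1pQ^\vee$ with $\pair x{Q^\vee}\subset\Z$. The last condition is
void on ideals of level divisible by $p$. On the other ideals it says that all
long roots belong to $\Fr$.

Let $p=3$, and let $\tau$ be as in Table~\ref{tab:classes} below. Modulo $\Z$, an
ideal of level $k\in3\Z$ contributes $k\tau/9$ to $q(x)$. The ideal $G_{2,2}$
contributes $0$ if it is fixed, and $2/3$ if its fixed subalgebra is $A_{2,2}$.
The ideal $A_{2,2}$ contributes $0$ or $2/3$, and an ideal of type $A_1$
contributes $0$. For $C_{4,10}$ we have $5x=\sqrt2(a_1,\dots,a_4)$ with
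$a_i\in\Z$, and $q(x)=\frac25\sum a_i^2$. This is an integer for the nonzero
patterns $(1,2,0,0)$ and $(1,1,2,2)$ modulo $5$ only, up to order and signs. So
the classes of order $p$ with $q(x)\in\Z$ give exactly the following root systems
for $\Fr$:
\[
\begin{array}{c|l|c||c|l|c}
V&\Fr&\tV&V&\Fr&\tV\\ \hline
g_1&C_{4,3}A_{2,2}A_{1,1}&b_{11}&j_1&B_{3,6}A_{2,2}&d_5\\
g_1&C_{2,3}A_{2,6}G_{2,2}A_{1,1}&b_{15}&j_1&A_{2,12}A_{2,6}A_{2,2}&d_8\\
g_1&A_{3,6}A_{1,3}A_{2,2}A_{1,1}&b_{16}&j_2&A_{2,12}A_{2,6}&d_8\\
g_2&C_{2,3}A_{2,6}^2A_{1,2}&b_{15}&j_2&A_{1,12}^3&d_9\\
g_2&A_{3,6}A_{1,3}A_{1,2}&b_{16}&C_{4,10}&C_{2,10}&d_7\\
g_2&A_{1,6}^4A_{1,2}&b_{17}&C_{4,10}&A_{1,20}^2&d_9
\end{array}
\]
In each row the first ideal of $\Fr$ is new for $\tV$, by
Lemma~\ref{lem:outer}\,(3). Only the VOA shown can produce it. \qed

\section{Inner automorphisms of order $3$.}\label{sec:three}

\subsection{Fixed subalgebras.}

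From now on $p=3$. Table~\ref{tab:classes} lists the root systems of the fixed
subalgebras of the inner automorphisms $\exp(2\pi\sqrt{-1}\operatorname{ad}x)$ of
order dividing $3$ of a simple Lie algebra \cite[Theorem 8.6 and Proposition
8.6]{K}. A tilde marks short roots. For a class without an asterisk we can choose
$3x\in Q^\vee$, and the table gives $\tau:=\frac12(3x|3x)\bmod3$ for any such
choice. For a class with an asterisk this is impossible. There, after replacing
$x$ by $\pm x$ plus a coweight, $3x$ can be put in any generator of the $3$-part
of $P^\vee/Q^\vee$.

\begin{table}[ht]
\centering
\begin{tabular}{c|l}
Type & Fixed root system $[\tau]$\\ \hline\hline
$A_{n-1}$ & $A_{n_1-1}A_{n_2-1}A_{n_3-1}$ with $n_1+n_2+n_3=n$, $n_i\ge0$\\
 & \quad $[n_i]$ if $n_i\equiv n_j \pmod 3$ for some $j\ne i$, and $[*]$ if there is no such pair\\
$B_l$ & $A_{a-1}B_{l-a}$ $[-a]$, \ $0\le a\le l$, \ where $B_1=\tilde A_1$\\
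$C_l$ & $\tilde A_{a-1}C_{l-a}$ $[a]$, \ $0\le a\le l$, \ where $C_1=A_1$, $C_2=B_2$\\
$D_l$ & $A_{a-1}D_{l-a}$ $[-a]$, \ $0\le a\le l$, \ where $D_1=\no$, $D_2=A_1^2$, $D_3=A_3$\\
$G_2$ & $G_2$, $A_2$ $[0]$;\quad $\tilde A_1$ $[1]$\\
$F_4$ & $F_4$, $A_2\tilde A_2$ $[0]$;\quad $C_3$ $[1]$;\quad $B_3$ $[2]$\\
$E_6$ & $E_6$, $A_2^3$ $[0]$;\quad $A_5$ $[1]$;\quad $D_4$ $[2]$;\quad $D_5$, $A_4A_1$ $[*]$\\
$E_7$ & $E_7$, $E_6$, $A_5A_2$ $[0]$;\quad $D_6$, $A_6$ $[1]$;\quad $D_5A_1$ $[2]$\\
$E_8$ & $E_8$, $E_6A_2$ $[0]$;\quad $E_7$, $A_8$ $[1]$;\quad $D_7$ $[2]$
\end{tabular}
\caption{Inner automorphisms of order dividing $3$.}\label{tab:classes}
\end{table}

If $3x\in Q^\vee$ and $x\notin L$, then by Lemma~\ref{lem:inner} the automorphism
$\sigma_x$ of $V$ is admissible if and only if
\begin{equation}\label{eq:type}
\textstyle\sum_ik_i\tau_i\equiv0\pmod3.
\end{equation}
We say that a root system with levels \emph{occurs in} $V$ if it is obtained by
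choosing one entry of Table~\ref{tab:classes} for each simple ideal of $V_1$. If
$\sigma$ and $\ts$ are both inner, the root system of $\Fr$ occurs in both $V$ and
$\tV$. In root systems of fixed subalgebras we abbreviate
\[
X_l=X_{l,1},\qquad X_l'=X_{l,2},\qquad \dot X_l=X_{l,3},\qquad X_l''=X_{l,4}.
\]

\subsection{Non-adjacent pairs.}

\begin{prop}\label{prop:non}
None of the $63$ pairs in Theorem~\ref{thm:main}\,{\rm(2)} is an edge of
$\Gamma_3$. Except for $\{c_1,c_5\}$, $\{c_4,c_6\}$ and $\{j_1,j_2\}$, no root
system occurs in both members of such a pair.
\end{prop}

\begin{proof}
The two members have the same rank. By Proposition~\ref{prop:both}, we may
therefore assume that $\sigma$ and $\ts$ are both inner. The following is read
off from Table~\ref{tab:classes}.
\begin{center}\small
\begin{tabular}{c|l|l}
$V$ & Every root system occurring in $V$ has & This is impossible in\\ \hline
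$b_1$ & a component $E_n'$, $D_7'$ or $A_8'$ & $b_3,b_7,b_{10},\dots,b_{17}$\\
$b_2$ & $C_n$ ($n\ge5$), or $A_n'$ ($n\ge6$), or $A_5'C_4$ & $b_{11},b_{13},\dots,b_{17}$\\
$b_3$ & a component $C_n$ ($n\ge3$) or $A_n'$ ($n\ge5$) & $b_{13},b_{15},b_{16},b_{17}$\\
$b_4,b_5$ & a component $A_n'$ ($n\ge4$), $D_n'$ ($n\ge5$) or $E_n'$ & $b_{11},b_{15},b_{16},b_{17}$\\
$b_6$ & a component $A_n'$ or $D_n'$ ($n\ge4$) & $b_{11},b_{16},b_{17}$\\
$b_7$ & a component $C_n$ ($n\ge2$), $A_4'$ or $A_5'$ & $b_{16},b_{17}$\\
$b_8,\dots,b_{13}$ & a component other than $A_1'$ & $b_{17}$\\
$c_1,c_2$ & a root of level $1$ & $c_6$\\
$d_1$ & a component of rank at least $6$ & $d_4,\dots,d_9$\\
$d_2$ & a component $A_n'$ or $B_n'$ ($n\ge3$) & $d_7,d_8,d_9$\\
$d_3$ & a component $A_n'$ ($n\ge2$) & $d_7,d_9$\\
$d_4,d_5,d_6$ & a root of level $2$ & $d_9$\\
$e_1$ & a root of level $1$ & $e_5$
\end{tabular}
\end{center}

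Four pairs in genus $\mathrm B$ remain. Call a component \emph{large} if it is
simply laced of level $2$ and rank at least $2$. A root system occurring in $b_5$
or $b_{13}$ is simply laced, with at most two large components. A simply laced
root system has three large components if it occurs in $b_3$, and four if it
occurs in $b_{11}$. This excludes $\{b_3,b_5\}$ and $\{b_{11},b_{13}\}$. A simply
laced root system occurring in $b_7$ has two components of type $A_4'$ or $A_5'$,
which is impossible in $b_5$. Finally, let a root system occur in $b_9$ and
$b_{11}$. It has no $C_3$ or $C_4$ because of $b_9$, so it has four components
$A_n'$ because of $b_{11}$. In $b_9$ this forces the choice $A_1A_1'$ for $B_3$.
Then it has an $A_1'$ but no $C_2$, which is impossible in $b_{11}$.

Now consider the three exceptional pairs. They share the root systems
$\dot A_5\dot A_2A_1^3$, $\dot A_2^3$ and $A_{2,6}A_{2,12}$, respectively. For
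$V=c_1$ or $j_1$, we may assume that $3x\in Q^\vee$ by
Lemma~\ref{lem:glue}\,(4). Then \eqref{eq:type} forces $\Fr$ to contain $A_{2,1}$
or $A_{2,2}$, respectively. These are not contained in $c_5$ and $j_2$. Let
$V=c_4$ and $\tV=c_6$. Then $\Fr$ has no root of level one, so $3x_2$ and $3x_3$
lie in $Q^\vee$ and have $\tau=1$. By Lemma~\ref{lem:glue}\,(2), the class of
$3x_1$ in $\Z/9\Z$ is divisible by $3$, so $(3x_1|3x_1)$ is an even integer. Hence
$q(3x)\equiv2\pmod3$, and $\sigma_x$ is not admissible.
\end{proof}

\section{Construction of orbifolds (1).}\label{sec:con1}

\subsection{A list of automorphisms.}

In the list below, an entry $\boldsymbol{u}\,(t)\colon R$ in the row of $V$ names a
root system $R$ occurring in $V$. Dots separate the contributions of the simple
ideals of $V_1$, in the order of Table~\ref{tab:list}. The number $t$ is that of
\eqref{eq:dim}, computed from $\dim\Fr=\rank V_1+|R|$. An asterisk marks the
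entries that use a class with an asterisk in Table~\ref{tab:classes}.

{\small\raggedright
\begin{itemize}\itemsep3pt
\item[$b_1$]
\w{b_2}{11}{A_8'\cdot A_1B_6};
\w{b_4}{9}{E_6'A_2'\cdot A_2B_5};
\w{b_5}{8}{A_8'\cdot A_7};
\w{b_6}{8}{D_7'\cdot A_3B_4};
\w{b_8}{6}{E_6'A_2'\cdot A_5B_2};
\w{b_9}{5}{A_8'\cdot A_4B_3}.
\item[$b_2$]
\w{b_4}{9}{A_6'C_3\cdot B_5};
\w{b_5}{8}{A_8'A_1\cdot A_5};
\w{b_6}{7}{A_7'C_2\cdot A_1B_4};
\w{b_7}{8}{A_3'C_6\cdot A_3B_2};
\w{b_8}{6}{A_4'C_5\cdot A_4A_1'};
\w{b_9}{5}{A_7'C_2\cdot A_4A_1'};
\w{b_{10}}{5}{A_5'C_4\cdot A_2B_3};
\w{b_{12}}{4}{A_6'C_3\cdot A_3B_2}.
\item[$b_3$]
\w{b_6}{8}{A_7'\cdot B_3\cdot B_3};
\w{b_7}{8}{A_2'C_5\cdot C_3\cdot B_3};
\w{b_8}{6}{A_2'C_5\cdot A_2A_2'\cdot A_2A_2'};
\w{b_9}{5}{A_6'A_1\cdot B_3\cdot A_2A_2'};
\w{b_{10}}{5}{A_4'C_3\cdot B_3\cdot B_3};
\w{b_{11}}{6}{A_3'C_4\cdot C_3\cdot C_3};
\w{b_{12}}{4}{A_4'C_3\cdot C_3\cdot A_2A_2'};
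\w{b_{14}}{3}{A_5'C_2\cdot A_2A_2'\cdot A_2A_2'}.
\item[$b_4$]
\w{b_5}{8}{D_6'\cdot A_4\cdot A_2A_2'};
\w{b_6}{8}{D_6'\cdot A_3A_1'\cdot B_3};
\w{b_7}{7}{A_5'A_2'\cdot B_4\cdot C_3};
\w{b_8}{6}{D_5'A_1'\cdot A_4\cdot C_3};
\w{b_9}{5}{A_6'\cdot A_4\cdot A_2A_2'};
\w{b_{10}}{5}{A_5'A_2'\cdot A_1B_3\cdot B_3};
\w{b_{12}}{4}{A_5'A_2'\cdot A_3A_1'\cdot C_3};
\w{b_{13}}{4}{D_5'A_1'\cdot A_3A_1'\cdot A_2A_2'};
\w{b_{14}}{3}{A_5'A_2'\cdot A_2B_2\cdot A_2A_2'}.
\item[$b_5$]
\w{b_6}{7}{A_7'\cdot A_3^2};
\w{b_8}{6}{A_4'D_4'\cdot A_5};
\w{b_9}{5}{A_5'A_3'\cdot A_4A_2};
\w{b_{10}}{7}{A_2'D_6'\cdot A_2^2A_1};
\w{b_{12}}{4}{A_6'A_1'^2\cdot A_3A_1^2};
\w{b_{13}}{5}{A_4'D_4'\cdot A_3^2};
\w{b_{14}}{3}{A_5'A_3'\cdot A_2^2A_1}.
\item[$b_6$]
\w{b_8}{6}{A_2'D_5'\cdot A_1B_2\cdot A_3};
\w{b_9}{6}{A_6'\cdot B_3\cdot A_2A_1'};
\w{b_{10}}{5}{A_3'D_4'\cdot B_3\cdot A_2A_1'};
\w{b_{12}}{4}{A_5'A_1'^2\cdot A_1B_2\cdot A_3};
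\w{b_{13}}{4}{A_4'A_3'\cdot A_3\cdot A_3};
\w{b_{14}}{3}{A_4'A_3'\cdot A_1B_2\cdot A_2A_1'};
\w{b_{15}}{4}{A_3'D_4'\cdot A_1B_2\cdot A_1B_2}.
\item[$b_7$]
\w{b_8}{6}{A_1'C_4\cdot A_4'A_1\cdot A_3};
\w{b_9}{5}{A_5'\cdot A_3'C_2\cdot A_3};
\w{b_{10}}{5}{A_2'C_3\cdot A_3'C_2\cdot B_3};
\w{b_{11}}{6}{A_1'C_4\cdot A_2'C_3\cdot A_1B_2};
\w{b_{12}}{4}{A_2'C_3\cdot A_3'C_2\cdot A_3};
\w{b_{13}}{4}{A_4'A_1\cdot A_4'A_1\cdot A_3};
\w{b_{14}}{3}{A_4'A_1\cdot A_3'C_2\cdot A_2A_1'};
\w{b_{15}}{3}{A_3'C_2\cdot A_3'C_2\cdot A_1B_2}.
\item[$b_8$]
\w{b_9^*}{5}{A_4'A_1'\cdot A_2'C_2\cdot A_4};
\w{b_{10}}{5}{D_4'\cdot A_1'C_3\cdot A_2^2};
\w{b_{11}}{5}{A_2'^3\cdot C_4\cdot A_1^3};
\w{b_{12}}{4}{A_2'^3\cdot A_1'C_3\cdot A_3};
\w{b_{13}}{4}{D_4'\cdot A_3'A_1\cdot A_3};
\w{b_{14}}{3}{A_2'^3\cdot A_2'C_2\cdot A_2^2};
\w{b_{15}}{3}{D_4'\cdot A_2'C_2\cdot A_1^3};
\w{b_{16}}{2}{A_2'^3\cdot A_3'A_1\cdot A_1^3}.
\item[$b_9$]
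\w{b_{12}}{4}{A_3'A_2'^2\cdot A_3\cdot B_2};
\w{b_{13}}{4}{A_3'^2A_1'\cdot A_3\cdot A_2};
\w{b_{14}}{3}{A_3'A_2'^2\cdot A_2\cdot B_2};
\w{b_{16}}{2}{A_3'A_2'^2\cdot A_1^2\cdot A_1A_1'}.
\item[$b_{10}$]
\w{b_{12}}{4}{A_2'A_3'\cdot C_3\cdot A_1A_1'\cdot A_1A_1'};
\w{b_{13}}{4}{A_1'D_4'\cdot A_2'A_1\cdot A_1A_1'\cdot A_2};
\w{b_{14}}{3}{A_2'A_3'\cdot A_2'A_1\cdot A_2\cdot A_2};
\w{b_{15}}{3}{A_3'A_1'^2\cdot A_1'C_2\cdot B_2\cdot A_1A_1'};
\w{b_{16}}{2}{A_3'A_1'^2\cdot A_2'A_1\cdot A_1A_1'\cdot A_1A_1'}.
\item[$b_{11}$]
\w{b_{12}}{4}{C_3\cdot A_1'C_2\cdot A_2'A_1\cdot A_2'A_1};
\w{b_{14}}{3}{A_1'C_2\cdot A_3'\cdot A_2'A_1\cdot A_2'A_1};
\w{b_{15}}{3}{A_1'C_2\cdot A_1'C_2\cdot A_1'C_2\cdot A_2'A_1};
\w{b_{16}}{2}{A_2'A_1\cdot A_2'A_1\cdot A_2'A_1\cdot A_2'A_1}.
\item[$b_{12}$]
\w{b_{14}}{3}{A_2'^2A_1'\cdot C_2\cdot A_1'A_1\cdot A_2};
\w{b_{15}}{3}{A_2'^2A_1'\cdot C_2\cdot C_2\cdot A_1};
\w{b_{16}}{2}{A_2'^2A_1'\cdot A_1'A_1\cdot A_1'A_1\cdot A_1^2}.
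\item[$b_{13}$]
\w{b_{14}}{3}{A_1'A_3'\cdot A_2'A_1'^2\cdot A_2\cdot A_1};
\w{b_{15}}{3}{A_3'\cdot A_3'\cdot A_1^2\cdot A_1^2};
\w{b_{16}}{2}{A_2'A_1'^2\cdot A_2'A_1'^2\cdot A_1^2\cdot A_1}.
\item[$b_{14}$]
\w{b_{16}^*}{2}{A_2'A_1'\cdot A_1'^3\cdot A_1'\cdot A_1\cdot A_1};
\w{b_{17}}{1}{A_1'^3\cdot A_1'^3\cdot A_1'\cdot\no\cdot\no}.
\item[$b_{15}$]
\w{b_{16}}{2}{A_2'\cdot A_1'^3\cdot A_1\cdot A_1\cdot A_1\cdot A_1};
\w{b_{17}}{2}{A_1'^3\cdot A_1'^3\cdot A_1'\cdot A_1'\cdot A_1'\cdot A_1'}.
\item[$b_{16}$]
\w{b_{17}}{1}{A_1'\cdot A_1'\cdot A_1'\cdot A_1'\cdot\no\cdot\no\cdot\no\cdot\no}.
\item[$c_1$]
\w{c_4}{3}{\dot A_5\dot A_2\cdot A_2^2}.
\item[$c_2$]
\w{c_4}{3}{\dot A_4\dot A_1^2\cdot A_2\cdot A_2};
\w{c_5}{2}{\dot A_3^2\cdot A_1^2\cdot\dot A_1}.
\item[$c_3$]
\w{c_4^*}{3}{\dot A_4\dot A_1\cdot\dot A_1\cdot A_2\cdot A_2};
\w{c_5}{2}{\dot D_4\cdot\dot A_1\cdot\dot A_1\cdot\dot A_1};
\w{c_6}{1}{\dot A_2^3\cdot\dot A_1\cdot\dot A_1\cdot\dot A_1}.
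\item[$c_4$]
\w{c_5^*}{2}{\dot A_3\dot A_2\dot A_1\cdot A_1\cdot A_1}.
\item[$c_5$]
\w{c_6}{1}{\dot A_1^3\cdot\dot A_2\cdot\no\cdot\no\cdot\no}.
\item[$d_1$]
\w{d_2}{13/2}{A_5'B_6'};
\w{d_3}{9/2}{A_8'B_3'}.
\item[$d_2$]
\w{d_3}{9/2}{A_5'\cdot A_2'B_3'};
\w{d_4}{9/2}{A_1'B_4'\cdot A_3'B_2'};
\w{d_5}{7/2}{A_2'B_3'\cdot A_2'B_3'};
\w{d_6}{5/2}{A_3'B_2'\cdot A_4'A_1''}.
\item[$d_3$]
\w{d_4}{7/2}{A_3'^2\cdot B_3'};
\w{d_6}{7/2}{A_4'A_1'^2\cdot C_3'};
\w{d_8}{3/2}{A_2'^3\cdot A_2'A_2''}.
\item[$d_4$]
\w{d_6}{5/2}{A_1'B_2'\cdot A_2'A_1''\cdot A_3'};
\w{d_7}{5/2}{A_1'B_2'\cdot A_1'B_2'\cdot A_1'B_2'};
\w{d_8}{3/2}{A_2'A_1''\cdot A_2'A_1''\cdot A_2'A_1''}.
\item[$d_5$]
\w{d_8}{3/2}{A_1'A_1''\cdot A_1'A_1''\cdot A_1'A_1''\cdot A_2'}.
\item[$d_6$]
\w{d_7}{3/2}{A_1''C_2'\cdot A_1'^2\cdot A_1'^2};
\w{d_8}{3/2}{A_2''A_1'\cdot A_2'\cdot A_1'^2}.
\item[$d_8$]
\w{d_9}{1/2}{A_1''^3\cdot\no\cdot\no\cdot\no\cdot\no}.
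\item[$e_1$]
\w{e_2}{3}{A_5''A_1'\cdot A_2};
\w{e_3}{2}{A_3''C_3'\cdot A_1}.
\item[$e_2$]
\w{e_3^*}{2}{A_4''A_1''\cdot A_1'\cdot A_1};
\w{e_4^*}{2}{A_4''A_1''\cdot A_1\cdot A_1};
\w{e_5}{1}{A_2''^3\cdot A_1'\cdot\no}.
\item[$e_3$]
\w{e_5}{1}{A_2''A_1''^2\cdot A_1''A_1'\cdot\no\cdot\no}.
\item[$e_4$]
\w{e_5}{1}{A_2''^2A_1''\cdot\no\cdot\no\cdot\no}.
\item[$f_1$]
\w{f_2}{1}{A_{3,5}A_{1,5}^2\cdot\no\cdot\no}.
\item[$g_1$]
\w{g_2}{1}{A_{2,6}C_{2,3}\cdot A_{1,6}\cdot\no}.
\end{itemize}}

The list has $85+8+16+7+1+1=118$ entries.

\subsection{Identification of the orbifolds.}

For an admissible $\sigma_x$, call a VOA $U$ a \emph{candidate} if it is in the
genus of $V$, if $h(U)\le t$, and if the root system of $\Fr$ occurs in $U$. If
$x\notin L^*$, then $\tV$ is a candidate by Lemma~\ref{lem:inner} and
\eqref{eq:dim}. The condition $x\notin L^*$ is automatic when $3\nmid\det L$. In
the genera $\mathrm C$ and $\mathrm G$ it holds for all $x$ used in this section
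and the next, because some root of level one lies outside $\Fr$.

We write $\zeta$, $\xi$, $\theta$, $\eta$ for fundamental coweights with
$(\zeta|\zeta)=10/3$ in $E_6$, $(\xi|\xi)=4$ in $E_7$, $(\theta|\theta)=2$ in
$G_2$, and $(\eta|\eta)=6$ in $G_2$ or $F_4$. Taken as $3x$, they give the fixed
root systems $A_4A_1$, $D_5A_1$, $\tilde A_1$, and $A_2$ or $A_2\tilde A_2$.

\begin{prop}\label{prop:con1}
For each entry $\boldsymbol{u}\,(t)\colon R$ in the row of $V$, there is an
admissible $\sigma_x$ with fixed root system $R$, and its orbifold is $u$.
\end{prop}

\begin{proof}
The entries without an asterisk satisfy \eqref{eq:type}. For the entry with an
asterisk in the row of $c_3$, take $3x=(\zeta;\theta;\eta;\eta)$. This lies in $L$
by Lemma~\ref{lem:glue}\,(3), and $q(3x)=12$.

For the other five entries with an asterisk, Lemma~\ref{lem:glue}\,(1), (2) allows
us to choose $3x\in L$. The last ideal is $A_{2,1}$ or $A_{5,1}$, and the component
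of $3x$ there has order $3$ modulo $Q^\vee$. Let $\omega$ be a coweight of that
ideal of order $3$ modulo $Q^\vee$. Replacing $x$ by $x+j\omega$ keeps $R$ and the
condition $3x\in L$. Moreover
\[
q(3x+3j\omega)\equiv q(3x)+3j\pair{3x}\omega\pmod3,
\]
and $3\pair{3x}\omega$ is an integer prime to $3$. So some $j$ gives an admissible
automorphism.

Finally, comparison with Tables~\ref{tab:list} and \ref{tab:classes} shows that in
every entry $u$ is the only candidate. We illustrate the check with
$R=D_6'\cdot A_3A_1'\cdot B_3$ in the row of $b_4$. Here
$\sum k_i\tau_i=2-4+2=0$ and $|R|=60+14+18=92$, so $t=108/6-1-9=8$. Among the VOAs
of genus $\mathrm B$ with $h\le8$, a component $D_6'$ is possible only in $b_5$,
$b_6$ and $b_{10}$. But $B_3$ is impossible in $b_5$, and $A_3$ is impossible in
$b_{10}$. Hence $\tV=b_6$.
\end{proof}

\section{Construction of orbifolds (2).}\label{sec:con2}

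Nineteen edges remain. For these we also use Lemma~\ref{lem:inner}\,(2). We write
coweights of classical ideals in the usual coordinates, with exponents for
repeated entries. For $C_l$ we put $[a]:=\sqrt2(1^a,0^{l-a})$.

\subsection{Vectors of conformal weight $2/3$.}

\begin{prop}\label{prop:con2}
The pairs $\{b_2,b_3\}$, $\{e_1,e_4\}$, $\{d_4,d_5\}$, $\{d_5,d_7\}$, $\{d_7,d_9\}$
are edges.
\end{prop}

\begin{proof}
In each case we take $3x\in L$ with $q(x)=2/3$.

For $b_2$, let $3x=([3];(1,1,-2,0^3))$. The fixed root system is
$A_2'C_7\cdot A_2B_3$, and $t=12$. Permuting $1,1,-2$ gives three vectors of $x+L$
with $q=2/3$. So $h(\tV)\le9$ by \eqref{eq:dim}, and $C_7$ forces $\tV=b_3$.

For $e_1$, let $3x=(\frac12[7];(\frac32,\frac12,-\frac12,-\frac32))$, which lies in
$L$ by Lemma~\ref{lem:glue}\,(3). The fixed root system is $A_6''\cdot A_1$, and
$t=4$. So $h(\tV)\le3$, and $A_6''$ forces $\tV=e_4$.

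For $d_4$, $d_5$, $d_7$, let $3x=(1^6,0^6)\in D_{12}$. Distribute the six nonzero
entries over the ideals as $1+2+3$, $1+1+2+2$ and $1+\dots+1$, respectively. Then
$t=h(V)$, so $h(\tV)$ is at most $5/2$, $3/2$, $1/2$. The fixed root system has a
component $B_3'$ in the first case and $B_2'$ in the second. Hence $\tV=d_5$, $d_7$,
$d_9$.
\end{proof}

\subsection{A change of lattice.}

\begin{prop}\label{prop:con3}
The pairs $\{d_5,d_3\}$, $\{d_5,d_6\}$, $\{d_7,d_8\}$ are edges.
\end{prop}

\begin{proof}
Let $V=d_5$ or $d_7$, and $3x=(1^6,(-2)^3,0^3)\in D_{12}$, so that $q(x)=2$. The
lattice of $\tV$ contains $x$ and the lattice $\sqrt2A_8$ on the support of $x$.
These generate $\sqrt2E_8$, which does not embed in $\sqrt2D_{12}$. So
$\tV\in\{d_3,d_6,d_8\}$ by Lemma~\ref{lem:glue}\,(5). Distribute the nine nonzero
entries as $0+3+3+3$ or $1+2+3+3$ in $d_5$, and as $1+1+1+2+2+2$ in $d_7$. The fixed
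root systems are $B_3'A_2'^3$, $B_2'A_1'A_1''A_2'^2$ and $A_1''^3A_1'^3$. Among the
three VOAs, they occur only in $d_3$, $d_6$ and $d_8$, respectively.
\end{proof}

\subsection{Roots in the twisted module.}

\begin{prop}\label{prop:con4}
The ten pairs $\{V,\tV\}$ in the table below, and $\{e_3,e_4\}$, are edges.
\end{prop}

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.3}\setlength{\tabcolsep}{3pt}
\begin{tabular}{r|c|l|l|c|c|c|c}
 & $V$ & $3x$ & Root system of $\Fr$ & $t$ & $S$ & $\tV$ & $U$\\ \hline\hline
1 & $b_3$ & $([6];\eta;0)$ & $A_5'C_2\cdot A_2A_2'\cdot F_4$ & 9 & $A_2$ & $b_4$ & $b_3$\\
2 & $b_7$ & $([5];[4];0)$ & $A_4'A_1\cdot A_3'C_2\cdot B_4$ & 7 & $\no$ & $b_6$ & $b_7$\\
3 & $b_{11}$ & $(0;[2];[3];[4])$ & $C_4\cdot A_1'C_2\cdot A_2'A_1\cdot A_3'$ & 7 & $\no$ & $b_{10}$ & $b_{11}$\\
4 & $b_{12}$ & $((1^2,0^4,(-1)^2);[2];[3];0)$ & $A_3'A_1'^2\cdot A_1'A_1\cdot A_2'\cdot A_3$ & 4 & $\no$ & $b_{13}$ & $b_{12}$\\
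5 & $b_9$ & $((1^3,0^4,(-1)^3);(1^2,0^2,-2);0)$ & $A_3'A_2'^2\cdot A_2A_1\cdot B_3$ & 5 & $A_2$ & $b_{10}$ & $b_9$\\
6 & $b_9$ & $(\frac12(3,1^4,(-1)^4,-3);(1^2,0,(-1)^2);(1,0^2))$ & $A_3'^2A_1'\cdot A_1^2\cdot B_2$ & 3 & $A_1'$ & $b_{15}$ & $b_{14}$\\
7 & $b_{14}$ & $(\omega_3+\omega_5;(1^2,0^2,(-1)^2);0;\pm2\omega_1;\pm\omega_1)$ & $A_2'A_1'\cdot A_1'^3\cdot C_2\cdot A_1\cdot A_1$ & 3 & $\no$ & $b_{15}$ & $b_{14}$\\
8 & $c_1$ & $(\xi;(1^3,(-1)^3))$ & $\dot D_5\dot A_1\cdot A_2^2$ & 4 & $\no$ & $c_3$ & $c_2$\\
9 & $c_1$ & $(\xi;(1^2,0^3,-2))$ & $\dot D_5\dot A_1\cdot A_2^2$ & 4 & $A_2$ & $c_2$ & $c_3$\\
10 & $c_3$ & $(\zeta;\theta;\eta;0)$ & $\dot A_4\dot A_1\cdot\dot A_1\cdot A_2\cdot G_2$ & 4 & $A_2$ & $c_2$ & $c_3$
\end{tabular}
\end{center}

\begin{proof}
In each row $3x\in L$ by Lemma~\ref{lem:glue}, with suitable signs in row 7, and
$q(x)=1$. So $\sigma_x$ is admissible, and $x$ is a level one root of the orbifold
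outside $\Fr$. Say that a root \emph{meets} a component of $\Fr$ if it is not
orthogonal to it. Column $S$ lists the components that $x$ meets. The last two
columns list all candidates.

We show that the orbifold is not $U$. In each row, the root system of $\Fr$
determines the fixed subalgebras in the ideals of $U_1$ of level one, up to order.
Let $\beta$ be a level one root of $U_1$ outside $\Fr$.
\begin{itemize}
\item Rows 1--4. Either $\beta$ lies in an ideal $C_{l,1}$ with fixed root system
$A_{a-1}'C_{l-a}$, $a\ge2$, or it lies in $F_{4,1}$ with fixed root system
$A_2A_2'$. So it meets $A_{a-1}'$ or $A_2'$.
\item Row 5. The root $\beta$ lies in $A_{4,1}$ and meets $A_1$.
\item Rows 6, 7. The ideal $C_{2,1}$ lies in $\Fr$. So $\beta$ lies in an ideal
$A_{2,1}$ and meets a component $A_1$ of level one.
\item Row 8. The root $\beta$ lies in $A_{3,1}$ and meets a component $A_2$.
\item Rows 9, 10. The root $\beta$ lies in the ideal $G_{2,1}$ with fixed root system
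$\dot A_1$, and meets no component $A_2$.
\end{itemize}
In every row this differs from the behaviour of $x$.

For $V=e_4$, let $3x=((1^3,0^4,-1)-\frac14(1^8);0;\alpha_2;\alpha_3)$. Then $3x\in L$
by Lemma~\ref{lem:glue}\,(2), and $q(x)=1$. The fixed root system is
$A_3''A_2''\cdot A_1\cdot\no\cdot\no$, and $t=2$. The candidates are $e_3$ and $e_4$.
Suppose that $\tV=e_4$. Then there is a $y\in x+L$ of norm $2$ orthogonal to
$\alpha_1$ and $x$. The vector $\lambda=x-y\in L$ has norm $4$, is orthogonal to
$\alpha_1$, and satisfies $\pair\lambda x=2$. By Lemma~\ref{lem:glue}\,(2), its
component in $A_{7,4}$ lies in an even class of $\Z/8\Z$. So that component is zero
or has norm at least $6$. Hence $\lambda=\pm\alpha_2\pm\alpha_3$ and
$\pair\lambda x\le4/3$, a contradiction. Thus $\tV=e_3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.}

Theorem~\ref{thm:genus} gives the edges between different genera. The edges inside
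genus $\mathrm A$ come from inner automorphisms, and such an orbifold of a lattice
VOA is the VOA of a Kneser neighbour. So they are the edges (i). Of the $200$ pairs
inside the other genera, $63$ are excluded by Proposition~\ref{prop:non}. The
remaining $137=118+5+3+11$ are edges by Propositions~\ref{prop:con1},
\ref{prop:con2}, \ref{prop:con3} and \ref{prop:con4}. This proves
Theorem~\ref{thm:main}.

Part (1) of the corollary follows, since the Niemeier lattices are connected under
$3$-neighbours \cite{CL} and genus $\mathrm C$ is joined to them by \cite{SS}. For
part (2), each of the $137$ edges was obtained with $\sigma$ and $\ts$ both inner,
and the converse is Proposition~\ref{prop:non}. \qed

\end{document}
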